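\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqm}{\mathbb{F}_{q^m}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}

\title{On the maximum length of linear rank-metric intersecting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear rank-metric code is intersecting when no two of its nonzero codewords have supports that meet trivially. Borello, Polverino and Zullo proved that a nondegenerate intersecting $[n,k]_{q^m/q}$ code with $k\ge3$ and $n=2m-r$ satisfies $km\le n(r-1)$. They also showed that the extremal length $2m-3$ is reached for $k=3$ and even $m\ge6$, and left odd $m$ open. We improve both results. For $n\ge m$ we sharpen their inequality to $km\le n(r-1)-\binom{r-2}{2}$. For every $q$ and $k\ge3$ and all sufficiently large $m$, we prove that every length from $2k-1$ to $2m-2k+3$ occurs; the known range ended at $2m-2k+1$. For $k=3$ this range is optimal. More precisely, the length $2m-3$ is reached whenever $m\ge192q^2$, and also, with no condition on $q$, whenever $m\ge6$ is divisible by $3$. Along the way we obtain scattered subspaces of $\F_{q^m}^3$ whose dimension exceeds $m$ by an unbounded amount, for odd $m$ as well.
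\end{abstract}

\maketitle

\section*{Introduction}

The study of codes in which any two nonzero codewords have overlapping supports goes back to \cite{KS83,Mik84}. Bartoli, Borello, Marino and Scotti \cite{BBMS25} carried this notion over to $\fqm$-linear codes with the rank metric, where supports are subspaces of $\fq^n$. A nondegenerate \textbf{rank-metric intersecting} code cannot be long. They proved that in dimension $k\ge2$ its length satisfies $2k-1\le n\le 2m-3$, and they built codes of all lengths
\[ 2k-1\le n\le 2m-2k+1. \]
Their Question 4.11 asks what happens between $2m-2k+2$ and $2m-3$.

Borello, Polverino and Zullo \cite{BPZ26} narrowed this interval from above. For $k\ge 3$ and $n=2m-r$ they proved
\begin{equation}\label{eq:BPZ}
k\le 2(r-1)-\frac{r^2-r}{m},
\end{equation}
and hence $n\le 2m-\lfloor (k+4)/2\rfloor$. They also showed that the length $2m-3$ requires $k=3$ and $m\ge 6$, and that it occurs exactly when $\fqm^3$ has a scattered subspace of dimension $m+3$. For even $m\ge6$ such subspaces are provided by \cite{BGMP18,CMPZ17}. For odd $m$ the problem was left open. To our knowledge, the best constructions for odd $m$ have dimension $m+2$ \cite{BCMT21,LLMT24}. The recent existence theorems of \cite{GN26,Gia26} need the ambient dimension to be large compared with $m$, so they do not apply here. Intersecting matrix codes are treated in \cite{BSV26}.

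This paper improves both the upper bound and the existence results. We first prove a Singleton-type bound for intersecting codes which is stronger than the usual one whenever $2d\le n$. For $n\ge m$, which is the only range in question, it replaces \eqref{eq:BPZ} by
\[ k\le 2(r-1)-\frac{r^2-r}{m}-\frac1m\binom{r-2}{2}. \]
It also shows that every intersecting code has $k<m/\sqrt3+1$; see Theorem \ref{thm:singleton} and its corollaries.

Next, for every $q$, every $k\ge3$ and every $m\ge 64k\,q^{(k-1)^2}$, we prove that intersecting codes exist for all lengths
\[ 2k-1\le n\le 2m-2k+3; \]
see Corollary \ref{cor:codes}. For $k=3$ this reaches the upper bound. Finally, we construct scattered subspaces of dimension $m+3$ for every $q$ and every odd multiple $m\ge9$ of $3$. Altogether, the bound $n\le 2m-3$ is attained whenever $m\ge6$ and
\[ \gcd(m,6)>1\qquad\text{or}\qquad m\ge 192q^2. \]
Thus, for each $q$, at most finitely many values of $m$ remain undecided. We do not determine the maximum length for $k\ge4$.

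Section \ref{sec:prel} fixes the notation, and Section \ref{sec:known} collects the earlier results on intersecting codes. The upper bounds are proved in Section \ref{sec:bounds} and the general existence theorem in Section \ref{sec:existence}. Section \ref{sec:three} deals with the case $3\mid m$, and Section \ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prel}

Throughout, $q$ is a prime power and $V=\fqm^k$. We write $\Tr$ and $\N$ for the trace and the norm from $\fqm$ to $\fq$. The symbol $\dim$ always refers to dimension over $\fq$.

\subsection{Codes, supports and $q$-systems}

Expanding the entries of $c\in\fqm^n$ in an $\fq$-basis of $\fqm$ gives an $m\times n$ matrix over $\fq$. Its row space is the \textbf{support} $\supp(c)$, and $w(c)=\dim\supp(c)$ is the \textbf{rank} of $c$. The rows of the matrix are the vectors $\Tr(\lambda c)$, where $\lambda$ runs through the trace-dual basis and $\Tr$ acts coordinatewise. Hence
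\begin{equation}\label{eq:supp}
\supp(c)=\{\Tr(\lambda c):\lambda\in\fqm\}.
\end{equation}

An $[n,k,d]_{q^m/q}$ \textbf{code} is an $\fqm$-subspace $\C$ of $\fqm^n$ of $\fqm$-dimension $k$ whose nonzero words have minimum rank $d$. Let $G$ be a generator matrix of $\C$, and let $U\subseteq V$ be the $\fq$-span of its columns. The code is \textbf{nondegenerate} if $\dim U=n$. In that case $U$ is called a \textbf{$q$-system} associated with $\C$; see \cite{Ran20}.

\subsection{Evasive subspaces and duality}

A \textbf{point} is a subspace $\langle x\rangle_{\fqm}$ with $x\in V\setminus\{0\}$. Its \textbf{weight} in an $\fq$-subspace $W$ of $V$ is $\wt_W(\langle x\rangle_{\fqm})=\dim(W\cap\langle x\rangle_{\fqm})$. We call $W$ \textbf{$(1,h)$-evasive} if all points have weight at most $h$, and \textbf{scattered} if it is $(1,1)$-evasive \cite{BL00,BCMT21}. Both properties pass to subspaces.

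\begin{theorem}[\cite{BGMP18,CMPZ17}]\label{thm:even}
If $m$ is even, then $\fqm^3$ has a scattered subspace of dimension $3m/2$.
\end{theorem}

Let $\perp'$ denote orthogonality for the form $(x,y)\mapsto\Tr(x\cdot y)$ on $V$. The following dictionary is standard.

\begin{proposition}\label{prop:dict}
Let $\C$, $G$ and $U$ be as above, and define $\varphi\colon V\to\fq^n$ by $\varphi(x)=\Tr(xG)$. Then $\ker\varphi=U^{\perp'}$, and every nonzero $x\in V$ satisfies
\[ \supp(xG)=\varphi(\langle x\rangle_{\fqm}),\qquad w(xG)=m-\wt_{U^{\perp'}}(\langle x\rangle_{\fqm}). \]
Conversely, a $(1,h)$-evasive subspace $W\subseteq V$ of dimension $km-n$, with $h<m$, yields a nondegenerate $[n,k,d]_{q^m/q}$ code with $d\ge m-h$.
\end{proposition}

\begin{proof}
The kernel of $\varphi$ is $U^{\perp'}$ by definition, and the two formulas follow from \eqref{eq:supp}. For the converse, let the columns of $G$ be an $\fq$-basis of $U=W^{\perp'}$. Since $W$ contains no point, $U$ lies in no $\fqm$-hyperplane. So $G$ has rank $k$, and the second formula applies.
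\end{proof}

\section{Rank-metric intersecting codes}\label{sec:known}

\begin{definition}[\cite{BBMS25}]
A code $\C$ is \textbf{intersecting} if $\supp(c)\cap\supp(c')\neq\{0\}$ for all nonzero $c,c'\in\C$.
\end{definition}

We shall use the following two theorems.

\begin{theorem}[{\cite[Corollary 2.4, Theorems 4.2, 4.4 and 4.7]{BBMS25}}]\label{thm:BBMS}
Let $k\ge2$. A nondegenerate intersecting $[n,k,d]_{q^m/q}$ code satisfies $d\ge k$ and $2k-1\le n\le 2m-3$. Such a code exists whenever $2k-1\le n\le 2m-2k+1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2]{BPZ26}}]\label{thm:BPZ}
Let $U$ be a $q$-system associated with a nondegenerate intersecting $[2m-r,k,d]_{q^m/q}$ code with $k\ge3$. Then $U^{\perp'}$ is $(1,r-2)$-evasive. Equivalently, $d\ge m-r+2$.
\end{theorem}

For $n\le m$, Theorem \ref{thm:BBMS} already says that intersecting codes exist exactly when $n\ge 2k-1$. All our longer codes come from the sufficient condition $2d>n$ of \cite{BBMS25}, in the following form.

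\begin{lemma}\label{lem:suff}
Let $2h<r\le m$. If $V$ has a $(1,h)$-evasive subspace of dimension at least $(k-2)m+r$, then there is a nondegenerate intersecting $[2m-r,k,d]_{q^m/q}$ code with $d\ge m-h$.
\end{lemma}

\begin{proof}
Pass to a subspace of dimension exactly $(k-2)m+r$ and apply Proposition \ref{prop:dict}. Since $2d\ge 2m-2h>2m-r$, any two supports of nonzero codewords meet nontrivially.
\end{proof}

\section{Some upper bounds}\label{sec:bounds}

The Singleton bound $km\le n(m-d+1)$ is proved by forcing $m-d+1$ rows of a codeword to vanish, each row costing at most $n$ dimensions \cite{Del78}. Inequality \eqref{eq:BPZ} is this bound with $d=m-r+2$. We show that in an intersecting code the rows can be chosen so that the later ones cost less.

\begin{theorem}\label{thm:singleton}
Every nondegenerate intersecting $[n,k,d]_{q^m/q}$ code satisfies
\[ km\le F(d):=\sum_{i=d}^{m}\min\{n,\ i+d-1\}. \]
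\end{theorem}

\begin{proof}
Let $\varphi$ be as in Proposition \ref{prop:dict}, and let $S$ be the support of a codeword of rank $d$. For an $\fq$-subspace $J$ of $\fqm$, put
\[ M_J=\{x\in V:\varphi(\lambda x)=0\text{ for all }\lambda\in J\}. \]
Then $M_{\{0\}}=V$. A nonzero $x\in M_J$ has $w(xG)\le m-\dim J$, so $M_J=\{0\}$ when $\dim J=m-d+1$. It is therefore enough to prove the following claim and apply it for $i=m,m-1,\dots,d$: if $\dim J=m-i$ with $i\ge1$, then some $\lambda\notin J$ satisfies
\[ \dim M_J-\dim M_{J+\fq\lambda}\le\min\{n,\ i+d-1\}. \]

The space $M_{J+\fq\lambda}$ is the kernel of $x\mapsto\varphi(\lambda x)$ on $M_J$. So the bound $n$ holds for every $\lambda$.

For $\lambda\notin J$, consider the subspace
\[ T_\lambda=\{x\in M_J:\varphi(\lambda x)\in S\}, \]
which depends only on $J+\fq\lambda$. Let $x\in M_J$ be nonzero. Since $\supp(xG)$ meets $S$ nontrivially, there is a $\lambda$ with $0\neq\varphi(\lambda x)\in S$, and necessarily $\lambda\notin J$. Thus $M_J$ is the union of the subspaces $T_\lambda$. There are at most $(q^i-1)/(q-1)<q^i$ of them, so one has codimension at most $i-1$ in $M_J$. For this $\lambda$, the map $x\mapsto\varphi(\lambda x)$ sends $T_\lambda$ into $S$ and has kernel $M_{J+\fq\lambda}$. Hence $M_{J+\fq\lambda}$ has codimension at most $(i-1)+d$ in $M_J$.
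\end{proof}

If $2d-1\le n\le m+d$, the terms of $F(d)$ fall short of $n$ by $n-2d+1,\dots,2,1$ and then equal $n$. So in this range
\begin{equation}\label{eq:F}
F(d)=n(m-d+1)-\binom{n-2d+2}{2}.
\end{equation}
We now eliminate $d$.

\begin{corollary}\label{cor:length}
Suppose that a nondegenerate intersecting $[n,k]_{q^m/q}$ code exists, with $k\ge3$ and $n=2m-r\ge m$. Then
\begin{equation}\label{eq:new}
km\le n(r-1)-\binom{r-2}{2},
\end{equation}
and in particular
\[ n\le 2m-\frac{k+2}{2}-\frac{3k^2-2k+8}{16m}. \]
\end{corollary}

\begin{proof}
We have $r\ge3$ by Theorem \ref{thm:BBMS}. By Theorem \ref{thm:BPZ}, the minimum distance $d$ is at least $d_0=m-r+2$. By \eqref{eq:F}, the right-hand side of \eqref{eq:new} is $F(d_0)$.

Suppose first that $3r\le 2m+7$, which means $4d_0>n$. Passing from $F(e)$ to $F(e+1)$ removes the term $\min\{n,2e-1\}$. It also raises by one the terms with $e<i\le n-e$, and changes no others. So $F(e+1)\le F(e)$ whenever $4e>n$. Hence $km\le F(d)\le F(d_0)$.

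Suppose next that $x=3r-2m\ge8$, and put $y=m-r\ge0$. Expanding gives
\[ 2F(d_0)-m(n+1)=(x-1)y+2x-6>0. \]
Since $2k\le n+1$, we again obtain \eqref{eq:new}.

Finally, \eqref{eq:new} can be written as $2m(r-1)\ge km+(3r^2-7r+6)/2$. This forces $r\ge k/2+1$, and then $(3r^2-7r+6)/2\ge(3k^2-2k+8)/8$. The last assertion follows.
\end{proof}

\begin{corollary}\label{cor:dimension}
Every nondegenerate intersecting $[n,k]_{q^m/q}$ code satisfies $(k-1)(3k-2)\le m(m-1)$. In particular, $k<m/\sqrt3+1$.
\end{corollary}

\begin{proof}
The inequality is clear if $k=1$ or $3k\le m$, so assume that $k\ge2$ and $3k\ge m+1$. Theorem \ref{thm:singleton} gives
\[ 2km\le 2\sum_{i=d}^m(i+d-1)=(m-d+1)(m+3d-2)=:E(d). \]
We have $E(e)-E(e+1)=6e-2m-2\ge0$ for $e\ge k$. Since $d\ge k$, it follows that
\[ 2km\le E(k)=2km+m(m-1)-(k-1)(3k-2).\qedhere \]
\end{proof}

\begin{remark}
Inequality \eqref{eq:new} is strictly stronger than \eqref{eq:BPZ} for every $r\ge4$. For instance, it excludes intersecting $[20,5]_{q^{12}/q}$ codes. For $m=100$ and $k=50$ it lowers the largest admissible length from $169$ to $165$. Likewise, Theorems \ref{thm:BBMS} and \ref{thm:BPZ} together with the Singleton bound allow $k/m$ to approach $(\sqrt5-1)/2\approx0.618$, and Corollary \ref{cor:dimension} lowers this to $1/\sqrt3\approx0.577$. However, for fixed $k$ and large $m$, both \eqref{eq:BPZ} and \eqref{eq:new} give $n\le 2m-\lfloor(k+4)/2\rfloor$.
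\end{remark}

\section{Some existence results}\label{sec:existence}

In this section $k\ge3$ and $t=k-1\le m$. A \textbf{block} is a $t$-dimensional $\fq$-subspace of a point of $V$. Thus a subspace is $(1,k-2)$-evasive exactly when it contains no block.

A random subspace of dimension $(k-2)m+r$ contains about $q^{t(r-t)}$ blocks on average. The union bound is therefore limited to $r<t$ (compare \cite[Proposition 4.15]{GRSZ22}), while Lemma \ref{lem:suff} needs $r\ge 2t-1$. But the average stays bounded as $m$ grows, and this allows us to use truncated inclusion--exclusion. Yuan and Zhu \cite{YZ26a,YZ26b} used this strategy to improve the Gilbert--Varshamov bound for linear codes in the Hamming metric; an earlier improvement, by a different method, is in \cite{GZ08}. What we must supply is a control of the dependencies among blocks.

A tuple $(X_1,\dots,X_j)$ of blocks is \textbf{independent} if the sum $Y=X_1+\dots+X_j$ is direct. It is \textbf{clean} if, in addition, any two $\fq$-independent vectors of $Y$ that lie in the same point belong to a common $X_a$.

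\begin{lemma}\label{lem:clean}
For $j\ge1$, the proportion of $j$-tuples of blocks that are not clean is at most $4q^{2jt-m}$.
\end{lemma}

\begin{proof}
Choose $v_a\in V$ and $\lambda_{a,b}\in\fqm$ uniformly and independently, for $1\le a\le j$ and $1\le b\le t$. Let $X_a$ be the $\fq$-span of $\lambda_{a,1}v_a,\dots,\lambda_{a,t}v_a$. Conditionally on all the $X_a$ being blocks, the tuple is uniform among $j$-tuples of blocks. So it suffices to show that we obtain a clean tuple of blocks with probability at least $1-4q^{2jt-m}$.

For a matrix $\xi\in\fq^{j\times t}$, put
\[ \ell_a(\xi)=\sum_b\xi_{a,b}\lambda_{a,b},\qquad y(\xi)=\sum_a\ell_a(\xi)v_a. \]
We obtain a clean tuple of blocks unless one of the following events occurs:
\begin{itemize}
\item[(a)] $y(\xi)=0$ for some $\xi\ne0$;
\item[(b)] $y(\xi)$ and $y(\xi')$ are $\fqm$-dependent for some $\fq$-independent $\xi,\xi'$ that are not both supported on one and the same row.
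\end{itemize}

Fix $\xi\neq0$. With probability at least $1-q^{-m}$ some $\ell_a(\xi)$ is nonzero, and then $y(\xi)$ is uniform in $V$. So $y(\xi)=0$ with probability at most $2q^{-m}$.

Now fix $\xi,\xi'$ as in (b). The pairs $(\xi_{a,b},\xi'_{a,b})$ span $\fq^2$, and nonzero pairs occur in at least two rows. Hence there are two independent pairs in different rows, say $a$ and $a'$. It follows that
\[ \ell_a(\xi)\ell_{a'}(\xi')-\ell_{a'}(\xi)\ell_a(\xi') \]
is a nonzero polynomial of degree $2$ in the $\lambda$'s, so it vanishes with probability at most $2q^{-m}$. When it does not vanish, $(y(\xi),y(\xi'))$ is uniform in $V^2$. Such a pair is $\fqm$-dependent with probability at most $q^{-km}+q^{-(k-1)m}\le q^{-m}$.

In total, the probability of (a) or (b) is at most $2q^{jt-m}+3q^{2jt-m}\le4q^{2jt-m}$.
\end{proof}

Let $\Z$ be a set of blocks. An independent tuple of members of $\Z$ is \textbf{obstructed} if some member of $\Z$ outside the tuple meets its sum nontrivially. Let $I_j$ be the number of ordered independent $j$-tuples in $\Z$, and let $O_j$ be the number of those that are obstructed. In particular, $I_0=1$ and $O_0=0$.

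\begin{lemma}\label{lem:sieve}
Let $s$ be an odd positive integer. If $\Z\neq\emptyset$, then
\[ \Sigma:=\sum_{i=0}^{s}(-1)^i\frac{I_i}{i!}-\sum_{i=0}^{s}\sum_{l=0}^{s-1}\frac{O_{i+l}}{i!\,l!}\le0. \]
\end{lemma}

\begin{proof}
Suppose first that every set of at most $s$ members of $\Z$ is independent. Then the first sum equals
\[ \sum_{i=0}^s(-1)^i\binom{|\Z|}{i}=-\binom{|\Z|-1}{s}\le0. \]

Otherwise, fix a dependent set $\mathcal D\subseteq\Z$ with $|\mathcal D|\le s$. Given an independent $i$-tuple in $\Z$, add members of $\mathcal D$ to it for as long as it stays independent. Say that $l$ members are added. Some member of $\mathcal D$ remains outside the resulting tuple. Hence $l\le s-1$, and by maximality the resulting tuple is obstructed. The $l!$ orderings of the added members give $l!$ obstructed tuples that begin with the given one. Therefore $I_i\le\sum_{l=0}^{s-1}O_{i+l}/l!$ for each $i$, and $\Sigma\le0$.
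\end{proof}

\begin{theorem}\label{thm:evasive}
Let $k\ge3$ and $r\ge k-1$. If
\[ m\ge 64k\,q^{(k-1)(r-k+1)}, \]
then $\fqm^k$ has a $(1,k-2)$-evasive subspace of dimension $(k-2)m+r$.
\end{theorem}

\begin{proof}
Put
\[ n=2m-r,\qquad M=q^{t(r-t)},\qquad s=16M-1,\qquad \varepsilon=q^{4st-m}. \]
Since $M\ge r-t+1$, we have $r\le tM\le st$. Since $m\ge64(t+1)M$, we have $\varepsilon\le2^{-64M}$.

Let $\psi\colon V\to\fq^n$ be a uniformly random $\fq$-linear map, and let $\Z$ be the set of blocks contained in $\ker\psi$. The kernel has dimension at least $(k-2)m+r$. So it suffices to show that $\Z$ is empty with positive probability. By Lemma \ref{lem:sieve}, this follows if $\mathbb E\,\Sigma>0$.

A given block lies in $\ker\psi$ with probability $q^{-tn}$. The Gaussian binomial coefficient satisfies $\genfrac{[}{]}{0pt}{}{m}{t}_q<\frac72q^{t(m-t)}$, so
\[ \mu:=\mathbb E|\Z|=\frac{q^{km}-1}{q^m-1}\genfrac{[}{]}{0pt}{}{m}{t}_q\,q^{-tn}<4M. \]
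An independent $j$-tuple of blocks lies in $\ker\psi$ with probability $q^{-jtn}$. Hence Lemma \ref{lem:clean} gives
\begin{equation}\label{eq:I}
(1-\varepsilon)\mu^i\le\mathbb E\,I_i\le\mu^i\qquad(0\le i\le s).
\end{equation}

To estimate $\mathbb E\,O_j$, fix a clean tuple $(X_1,\dots,X_j)$ with sum $Y$, and condition on $Y\subseteq\ker\psi$. Because the tuple is clean and $t\ge2$, the only blocks inside $Y$ are the $X_a$. So if the tuple is obstructed, some block of $\ker\psi$ meets $Y$ nontrivially without being contained in $Y$. Then $\ker\psi$ contains a vector $\lambda y\notin Y$ with $\lambda\in\fqm$ and $y\in Y$. There are at most $q^{jt+m}$ such vectors, and each lies in $\ker\psi$ with conditional probability $q^{-n}$. Counting the independent tuples that are not clean by Lemma \ref{lem:clean}, we obtain
\begin{equation}\label{eq:O}
\mathbb E\,O_j\le\mu^j\left(4q^{2jt-m}+q^{jt+r-m}\right)\le 5q^{4st-2t-m}\mu^j\le\varepsilon\mu^j\qquad(j\le2s-1).
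\end{equation}

By \eqref{eq:I}, \eqref{eq:O} and Taylor's formula,
\[ \mathbb E\,\Sigma\ge\sum_{i=0}^s\frac{(-\mu)^i}{i!}-\varepsilon e^{\mu}-\varepsilon e^{2\mu}\ge e^{-\mu}-\frac{\mu^{s+1}}{(s+1)!}-2\varepsilon e^{2\mu}. \]
Moreover,
\[ \frac{\mu^{s+1}}{(s+1)!}\le\left(\frac{e\mu}{16M}\right)^{16M}\le\left(\frac e4\right)^{16M}\le e^{-6M}. \]
Therefore $\mathbb E\,\Sigma\ge e^{-4M}-e^{-6M}-2^{1-64M}e^{8M}>0$.
\end{proof}

This settles the two smallest lengths in \cite[Question 4.11]{BBMS25} for all large $m$.

\begin{corollary}\label{cor:codes}
Let $k\ge3$.
\begin{itemize}
\item[(i)] If $m\ge64k\,q^{(k-1)(k-2)}$, then there is a nondegenerate intersecting $[2m-2k+3,k]_{q^m/q}$ code.
\item[(ii)] If $m\ge64k\,q^{(k-1)^2}$, then there is a nondegenerate intersecting $[n,k]_{q^m/q}$ code for every $n$ with $2k-1\le n\le2m-2k+3$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:evasive} and Lemma \ref{lem:suff} with $h=k-2$, taking $r=2k-3$ for (i) and also $r=2k-2$ for (ii). The shorter lengths are covered by Theorem \ref{thm:BBMS}.
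\end{proof}

The case $k=3$ of Theorem \ref{thm:evasive} reads as follows. It is of interest when $m$ is odd.

\begin{corollary}\label{cor:scattered}
For every $q$ and every $m\ge192$, the space $\fqm^3$ has a scattered subspace of dimension
\[ m+2+\left\lfloor\tfrac12\log_q(m/192)\right\rfloor. \]
\end{corollary}

\section{Existence of $[2m-3,3]_{q^m/q}$ intersecting codes when $3\mid m$}\label{sec:three}

Assume from now on that $3\mid m$, so that $\F_{q^3}\subseteq\fqm$. In this case we can remove the dependence on $q$. For $a\in\fqm$, let
\[ W_a=\left\{z(x,u)=\left(x-au,\ x^q,\ (x+u)^{q^2}\right):x\in\fqm,\ u\in\F_{q^3}\right\}. \]
This is an $\fq$-subspace of $\fqm^3$ of dimension $m+3$. Like the subspaces of \cite{LLMT24}, it extends $\{(x,x^q,x^{q^2}):x\in\fqm\}$. It is also invariant under $\operatorname{diag}(b,b^q,b^{q^2})$ for $b\in\F_{q^3}^*$. In the spirit of the auxiliary-field method of \cite{GN26}, this symmetry merges many conditions into one. That condition involves the polynomials
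\[ g(X)=X^{q+1}+X^q+1,\qquad f(X)=X\,g(X)^{q-1}. \]

\begin{proposition}\label{prop:criterion}
Suppose that $a\notin f(\fqm)$ and that $a\ne(\mu^q-\mu)^{q-1}$ for all $\mu\in\fqm$. Then $W_a$ is scattered.
\end{proposition}

\begin{proof}
Suppose that a $2$-dimensional subspace $Y$ of $W_a$ lies in a point, and consider the map $z(x,u)\mapsto u$ on $Y$. If this map is not injective, $Y$ has a basis $z(x,u),z(x',u')$ with $u=0$. If it is injective, fix $\omega\in\F_{q^3}\setminus\fq$. The image $I$ has dimension $2$ in $\F_{q^3}$, so $I\cap\omega^{-1}I\ne\{0\}$. Hence $Y$ has a basis $z(x,u),z(x',u')$ with $u'=\omega u\neq0$.

In both cases $z(x',u')=\mu^{q^2}z(x,u)$ for some $\mu\in\fqm\setminus\fq$. Put $\delta=\mu^q-\mu\neq0$. The second coordinate gives $x'=\mu^qx$. The third and the first then give
\[ \delta x=\mu u-u',\qquad \delta^qx=a\left(\mu^{q^2}u-u'\right). \]
If $u=0$, then $x\ne0$ and $a=\delta^{q-1}$, which is excluded.

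So $u'=\omega u\ne0$. Write $\omega_i=\omega^{q^i}$. Since $\mu^{q^2}-\omega_0=(\mu-\omega_1)^{q^2}$, eliminating $x$ yields
\begin{equation}\label{eq:a}
a(\mu-\omega_1)^{q^2}=\delta^{q-1}(\mu-\omega_0).
\end{equation}
In particular $\mu\neq\omega_1$, and we may define
\[ \nu=\frac{(\omega_1-\omega_2)(\mu-\omega_0)}{(\omega_2-\omega_0)(\mu-\omega_1)}\in\fqm. \]
Then
\[ \nu+1=\frac{(\omega_1-\omega_0)(\mu-\omega_2)}{(\omega_2-\omega_0)(\mu-\omega_1)},\qquad \nu^q=\frac{(\omega_2-\omega_0)(\mu^q-\omega_1)}{(\omega_0-\omega_1)(\mu^q-\omega_2)}, \]
and therefore
\[ g(\nu)=1-\frac{(\mu^q-\omega_1)(\mu-\omega_2)}{(\mu^q-\omega_2)(\mu-\omega_1)}=\frac{(\omega_2-\omega_1)\,\delta}{(\mu-\omega_1)^{q+1}}. \]
As $(\omega_2-\omega_1)^{q-1}=(\omega_2-\omega_0)/(\omega_1-\omega_2)$, equation \eqref{eq:a} gives
\[ f(\nu)=\frac{\delta^{q-1}(\mu-\omega_0)}{(\mu-\omega_1)^{q^2}}=a. \]
This is also excluded.
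\end{proof}

It remains to find a suitable $a$. Put $\theta_i=1+q+\dots+q^{i-1}$, and write $[X^e]$ for the coefficient of $X^e$.

\begin{lemma}\label{lem:g}
The polynomial $g$ divides $X^{\theta_3}-1$. The coefficients $b_e$ of the power series $1/g$ depend only on $e$ modulo $\theta_3$, and $b_{iq}=(-1)^i$ for $0\le i\le q-1$.
\end{lemma}

\begin{proof}
Since $g'=X^q$, the roots of $g$ are simple. A root $\gamma$ satisfies $\gamma^q=-1/(1+\gamma)$, hence $\gamma^{q^2}=-(1+\gamma)/\gamma$ and $\gamma^{\theta_3}=1$. So $1/g=h/(1-X^{\theta_3})$ for a polynomial $h$ of degree less than $\theta_3$, which gives the periodicity. Finally,
\[ 1/g=\sum_{l\ge0}(-1)^lX^{lq}(1+X)^l, \]
and for $i\le q-1$ only the term $l=i$ contributes to $X^{iq}$.
\end{proof}

For $q\ge3$ we use a power sum, as in Hermite's criterion \cite[Theorem 7.4]{LN97}.

\begin{lemma}\label{lem:q3}
Let $q\ge3$, $m\ge6$ and $c\in\fq\setminus\{0,1\}$. Then some $a\in\fqm$ with $\N(a)=c$ does not belong to $f(\fqm)$.
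\end{lemma}

\begin{proof}
Let $L_c=\{\nu\in\fqm:\N(\nu)=c\}$. If $g(\nu)\neq0$, then $\N(f(\nu))=\N(\nu)$. If $g(\nu)=0$, then $f(\nu)=0$, and $\N(\nu)=1$ because $\theta_3\mid\theta_m$. So $f(\nu)\in L_c$ if and only if $\nu\in L_c$. It therefore suffices to show that $f$ does not permute $L_c$.

The set $L_c$ is a coset of the subgroup of $\fqm^*$ of order $\theta_m$, and $\theta_m=1$ in $\fq$. Hence $\sum_{\nu\in L_c}\nu^e$ equals $c^i$ if $e=i\theta_m$, and vanishes if $\theta_m\nmid e$. Take
\[ j=1+2q+q^4\theta_{m-5}. \]
Since $0<j<\theta_m$, we have $\sum_{\nu\in L_c}\nu^j=0$. We show that $\sum_{\nu\in L_c}f(\nu)^j=-c\neq0$.

The polynomial $f^j$ has no constant term, and its degree is $q^2j<q\theta_m$. So
\[ \sum_{\nu\in L_c}f(\nu)^j=\sum_{i=1}^{q-1}c^i\,[X^{i\theta_m}]f^j. \]
Write $f^j=A(X)\,B(X^{q^4})$ with $A=f^{1+2q}$ and $B=f^{\theta_{m-5}}$. Here $\deg A=2q^3+q^2<2\theta_4<q^4$. Also $i\theta_m=i\theta_4+q^4\,i\theta_{m-4}$ with $i\theta_4<q^4$. It follows that
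\[ [X^{i\theta_m}]f^j=[X^{i\theta_4}]A\cdot[X^{i\theta_{m-4}}]B, \]
and the first factor vanishes for $i\ge2$.

For $i=1$, note that
\[ A=X^{1+2q}\left(1+X^{q^3}+X^{q^3+q^2}\right)g^{q^2-q-1},\qquad \theta_4-(1+2q)=q^3+q^2-q. \]
Since $g^{q^2-q-1}$ has degree less than $q^3$, only the term $X^{q^3}$ of the middle factor contributes to $[X^{\theta_4}]A$. As $g^q\equiv1\pmod{X^{q^2}}$, Lemma \ref{lem:g} gives
\[ [X^{\theta_4}]A=[X^{q^2-q}]\,g^{q^2-q-1}=b_{(q-1)q}=(-1)^{q-1}=1. \]
Similarly, $B=X^{\theta_{m-5}}g^{q^{m-5}}/g$ and $g^{q^{m-5}}\equiv1\pmod{X^{q^{m-4}}}$. Since $3\mid m$, we have $q^{m-5}\equiv q\pmod{\theta_3}$. Hence
\[ [X^{\theta_{m-4}}]B=b_{q^{m-5}}=b_q=-1. \]
The sum is therefore $-c$, as claimed.
\end{proof}

For $q=2$ the trace takes the place of the norm.

\begin{lemma}\label{lem:q2}
Let $q=2$, and let $m\ge9$ be odd. Then some $a\in\F_{2^m}$ with $\Tr(a)=1$ does not belong to $f(\F_{2^m})$.
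\end{lemma}

\begin{proof}
Here $f=X^4+X^3+X$, so $\Tr f(\nu)=\Tr(\nu^3)$. Since $m$ is odd, cubing permutes $\F_{2^m}$. Thus exactly $2^{m-1}$ elements are sent by $f$ to elements of trace $1$. If the lemma were false, every element of trace $1$ would have exactly one preimage.

The map $y\mapsto\Tr(y^3+y)$ is a quadratic form over $\F_2$. It has a nontrivial zero in every $3$-dimensional subspace, in particular in one that does not contain $1$. So there is a $y\notin\F_2$ such that $a=y^3+y+1$ has trace $1$. Note that $a\ne1$.

The quartic $f+a$ has derivative $(X+1)^2$ and does not vanish at $1$, so its four roots are distinct. Call them $x_1,\dots,x_4$, where $x_1$ is the one in $\F_{2^m}$. The resolvent cubic of $f+a$ is $Y^3+Y+a+1$. Its roots are the three distinct elements $x_1x_2+x_3x_4$, $x_1x_3+x_2x_4$ and $x_1x_4+x_2x_3$. One of them is $y$, say $y=x_1x_2+x_3x_4$. The map $x\mapsto x^{2^m}$ permutes the $x_i$ and fixes $y$, so it preserves the partition $\{\{x_1,x_2\},\{x_3,x_4\}\}$. It fixes $x_1$, hence also $x_2$. So $a$ has two preimages in $\F_{2^m}$, a contradiction.
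\end{proof}

\begin{theorem}\label{thm:three}
Let $m\ge9$ be an odd multiple of $3$. For every $q$ there is an $a\in\fqm$ such that $W_a$ is a scattered subspace of $\fqm^3$ of dimension $m+3$.
\end{theorem}

\begin{proof}
The elements $(\mu^q-\mu)^{q-1}$ have norm $0$ or $1$, and for $q=2$ they have trace $0$. So the element $a$ given by Lemma \ref{lem:q3} or Lemma \ref{lem:q2} satisfies both hypotheses of Proposition \ref{prop:criterion}.
\end{proof}

We can now summarize the situation in dimension three. The case of even $m$ in part (i) is due to \cite{BPZ26}.

\begin{corollary}\label{cor:k3}
Let $q$ be any prime power.
\begin{itemize}
\item[(i)] If $m\ge6$ is divisible by $2$ or by $3$, or if $m\ge192q^2$, then the maximum length of a nondegenerate intersecting $[n,3]_{q^m/q}$ code is exactly $2m-3$.
\item[(ii)] If $m\ge8$ is even, or if $m\ge192q^4$, then a nondegenerate intersecting $[n,3]_{q^m/q}$ code exists if and only if $5\le n\le2m-3$.
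\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{thm:BBMS} gives the necessary conditions and the lengths $5\le n\le 2m-5$. By Lemma \ref{lem:suff} with $h=1$, the lengths $2m-3$ and $2m-4$ follow from scattered subspaces of dimension $m+3$ and $m+4$, respectively. Under the stated hypotheses, the required subspaces are provided by Theorems \ref{thm:even}, \ref{thm:evasive} and \ref{thm:three}.
\end{proof}

\section{Conclusions}\label{sec:concl}

Let $n_{\max}$ be the largest length of a nondegenerate intersecting code of dimension $k\ge3$ over $\fqm/\fq$. For $m\ge64k\,q^{(k-1)(k-2)}$ we have shown that
\[ 2m-2k+3\le n_{\max}\le2m-\frac{k+2}{2}-\frac{3k^2-2k+8}{16m}. \]
This determines $n_{\max}$ for $k=3$. For $k=4$ it leaves only the two values $2m-5$ and $2m-4$.

Two problems remain. First, we do not know whether the length $2m-3$ occurs when $\gcd(m,6)=1$ and $7\le m<192q^2$. We have not optimized the constant $192$, but the factor $q^2$ is the order of the expected number of blocks, so removing it would need a new idea. Second, for large $k$ the coefficients of $k$ in the two bounds above still differ by a factor of four. It is natural to ask whether every intersecting code with $n\ge m$ obeys the Singleton bound of a code with $2d>n$, namely $km\le n\lceil(2m-n)/2\rceil$. This would give $n\le2m-k$, and it would settle the case $k=4$ for large $m$. We have been able neither to prove nor to disprove it.

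\end{document}
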